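\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[fleqn, leqno]{amsmath}
\usepackage{amssymb,amsthm,parskip}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cK{\mathcal{K}}
\newcommand\cO{\mathcal{O}}
\newcommand\cT{\mathcal{T}}
\newcommand\unit{\mathbb{I}}
\newcommand\cpt{\mathrm{c}}
\newcommand\derived{\mathbf{D}}
\newcommand\Lotimes{\otimes^{\mathbf{L}}}
\newcommand\Kzero{\mathrm{K}_0}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\CH{CH}
\DeclareMathOperator\Cl{Cl}
\DeclareMathOperator\cone{cone}
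\DeclareMathOperator\Cyc{Z}
\DeclareMathOperator\divisor{div}
\DeclareMathOperator\HH{H}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\im{im}
\DeclareMathOperator\length{length}
\DeclareMathOperator\Qcoh{Qcoh}
\DeclareMathOperator\Rat{Rat}
\DeclareMathOperator\relSpec{\mathbf{Spec}}
\DeclareMathOperator\Spc{Spc}
\DeclareMathOperator\Spec{Spec}

\title{Tensor triangular Chow groups of coherent algebras\\ via Schreier refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the comparison theorem of Belmans and Klein: the relative tensor triangular Chow groups of a commutative coherent $\cO_X$-algebra~$\cA$ are those of $\relSpec\cA$, and they are the classical Chow groups when $\relSpec\cA$ is a regular variety. Schreier's refinement theorem takes the place of higher K-theory. The same argument presents the Chow groups of any coherent algebra of finite global dimension by generators and relations. We also derive the exact sequence of Belmans and Klein from a single lifting lemma, and correct their criterion for its exactness on the right.
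\end{abstract}

\tableofcontents

\section{Introduction}
In~\cite{BK}, Belmans and Klein studied cycle groups $\Cyc_p^\Delta(X,\cA)$ and Chow groups $\CH_p^\Delta(X,\cA)$ for a coherent algebra~$\cA$ on a noetherian separated scheme~$X$. These come from the action of $\derived(\Qcoh(\cO_X))$ on $\derived(\Qcoh(\cA))$, through Klein's relative version~\cite{KleinRel} of a construction of Balmer~\cite{BalmerChow}. Their comparison theorem~\cite[theorem~6.6]{BK} says that if $X$ is of finite type over a field, $\cA$ is commutative and $Y=\relSpec\cA$, then
\begin{equation}\label{eq:main}
  \CH_p^\Delta(X,\cA)\cong\CH_p^\Delta(Y,\cO_Y),
  \qquad\text{and}\qquad
  \CH_p^\Delta(X,\cA)\cong\CH_p(Y)\ \text{ if $Y$ is regular.}
\end{equation}
Our purpose is to give an elementary proof of both statements (theorem~\ref{thm:main}).

The original proof of the first isomorphism passes through the local-to-global principle and a comparison of two notions of support. The second is deduced from Klein's agreement theorem~\cite[theorem~3.2.6]{KleinChow}. That theorem rests on Keller's comparison of Verdier and Serre quotients, on idempotent completeness of bounded derived categories, and on Quillen's localization theorem, d\'evissage and computation of a differential in the coniveau spectral sequence~\cite{Quillen}. We use none of these. Beyond the foundations needed to define the groups, our proof has three steps.
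\begin{enumerate}
  \item The filtration defined by the action is detected on stalks (lemma~\ref{lem:stalks}). This already gives the first isomorphism.
  \item An induction on length computes the cycle groups (lemma~\ref{lem:cycles}).
  \item By Schreier's refinement theorem, the cycle class of sheaves of dimension~$\leq p$ extends additively to sheaves of dimension~$\leq p+1$ (lemma~\ref{lem:schreier}). This determines the relations.
\end{enumerate}
These steps do not require commutativity. They yield a presentation of $\CH_p^\Delta(X,\cA)$ whenever $\cA$ has finite global dimension (theorem~\ref{thm:presentation}), from which the results on cycle groups and hereditary orders in~\cite[theorems~5.9 and~7.18]{BK} can be read off.

The other general result of~\cite{BK} is the exact sequence
\begin{equation}\label{eq:sequence}
  0\to\CH_p^\Delta(\cT,\cK)\to\Kzero\bigl((\cK_{(p+1)}/\cK_{(p-1)})^\cpt\bigr)\xrightarrow{\pi}\Cyc_{p+1}^\Delta(\cT,\cK)
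\end{equation}
for an action of $\cT$ on~$\cK$~\cite[proposition~3.2]{BK}. We prove it in the same generality from one lemma, which lifts an object together with its class in~$\Kzero$. It is also asserted there that $\pi$ is onto exactly when $\cK_{(p+1)}^\cpt/\cK_{(p)}^\cpt$ is idempotent complete. This condition is sufficient, and it is necessary for $p=0$, but example~\ref{ex:planes} shows that it is not necessary in general.

Several of the ideas have earlier sources. The lifting lemma is a form of the $\Kzero$-criterion of Thomason and Neeman for extending compact objects~\cite{NeemanLoc}, and its proof adapts that of~\cite[lemma~2.2]{Thomason}. Lemma~\ref{lem:stalks} is known (compare~\cite[proposition~5.2]{BK}); we prove it by detection on residue fields, as in~\cite{NeemanTower}. The index of two lattices is classical~\cite[chapter~III]{Serre}. For commutative rings, prime filtrations were used by Eagon~\cite{Eagon} to describe the Grothendieck group, and Chan~\cite{Chan} studied their cycles up to rational equivalence, which is the closest precedent for step~3. A comparison of Chow groups with $\Kzero$ of Serre subquotients of coherent sheaves, free of higher K-theory, is in~\cite{Stacks}, and a related generalized first Chern class appears in~\cite{Belousov}. Our contribution is the direct route from the triangulated definition to cycles and divisors, uniform in~$\cA$.

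Section~\ref{sec:prelim} collects the definitions and the foundational results we quote. Section~\ref{sec:sequence} treats the exact sequence. Sections~\ref{sec:algebras} and~\ref{sec:commutative}, which are independent of section~\ref{sec:sequence}, prove~\eqref{eq:main}. Section~\ref{sec:orders} contains the application to orders.

\section{Preliminaries on tensor actions}\label{sec:prelim}
In this section we fix notation and state the standard facts that underlie the definitions.

\subsection{Cycle groups and Chow groups}
Call an exact functor $F\colon\cC\to\cD$ of essentially small triangulated categories a \emph{quotient up to summands} if $\cC/\ker F\to\cD$ is fully faithful and every object of~$\cD$ is a direct summand of some~$Fc$. A superscript~$\cpt$ denotes the subcategory of compact objects.

\begin{theorem}[see {\cite[theorem~2.1]{NeemanLoc}}]\label{thm:neeman}
Let $\mathcal{M}$ be a compactly generated triangulated category, and let $\mathcal{L}$ be a localizing subcategory generated by objects of~$\mathcal{M}^\cpt$. Then $\mathcal{L}^\cpt=\mathcal{L}\cap\mathcal{M}^\cpt$, the category $\mathcal{M}/\mathcal{L}$ is compactly generated, and the quotient functor restricts to a quotient up to summands $\mathcal{M}^\cpt\to(\mathcal{M}/\mathcal{L})^\cpt$ with kernel~$\mathcal{L}^\cpt$. Its target is the idempotent completion of $\mathcal{M}^\cpt/\mathcal{L}^\cpt$.
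\end{theorem}

Let $\cT$ be a rigidly-compactly generated tensor triangulated category with unit~$\unit$ and noetherian spectrum $\Spc(\cT^\cpt)$. Let $\ast$ be an action of~$\cT$ on a compactly generated triangulated category~$\cK$. For a specialization-closed subset~$V$ of the spectrum, let $\cT_V$ be the localizing subcategory generated by the compact objects supported in~$V$. By~\cite{BF} there is a triangle
\begin{equation}\label{eq:idempotents}
  \Gamma_V\unit\to\unit\to L_V\unit\to\Sigma\Gamma_V\unit
  \qquad\text{with}\qquad
  \Gamma_V\unit\in\cT_V,\quad L_V\unit\otimes\cT_V=0.
\end{equation}
The subcategory $\cK_V=\Gamma_V\unit\ast\cK$ is the kernel of $L_V\unit\ast-$, and it is generated by objects of~$\cK^\cpt$~\cite[lemma~4.4, corollary~4.11]{Stevenson}. The dimension of a point is the Krull dimension of its closure, and $\cK_{(p)}$ stands for~$\cK_V$ with $V=\{x:\dim x\leq p\}$. We abbreviate $\cE_p=(\cK_{(p)}/\cK_{(p-1)})^\cpt$. The quotient and inclusion functors induce maps
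\begin{equation}
  q^\natural\colon\Kzero(\cK_{(p)}^\cpt)\to\Kzero(\cE_p),
  \qquad
  i\colon\Kzero(\cK_{(p)}^\cpt)\to\Kzero(\cK_{(p+1)}^\cpt).
\end{equation}

\begin{definition}[see \cite{KleinRel,BK}]
For $p\geq0$ one sets
\begin{equation}
  \Cyc_p^\Delta(\cT,\cK)=\Kzero(\cE_p),
  \qquad
  \CH_p^\Delta(\cT,\cK)=\Kzero(\cE_p)/q^\natural(\ker i).
\end{equation}
\end{definition}

\subsection{Coherent algebras}\label{subsec:setup}
Let $X$ be a noetherian separated scheme and $\cT=\derived(\Qcoh(\cO_X))$. Then $\cT^\cpt$ consists of the perfect complexes, and $\Spc(\cT^\cpt)=X$ with support given by cohomology~\cite{BalmerSpec}. Every closed subset of~$X$ is the support of a perfect complex~\cite[lemma~3.4]{Thomason}.

Let $\cA$ be an $\cO_X$-algebra which is coherent as an $\cO_X$-module. All modules are right modules. The category $\cT$ acts on $\cK=\derived(\Qcoh(\cA))$ through $\Lotimes_{\cO_X}$, and the resulting groups are written $\Cyc_p^\Delta(X,\cA)$ and $\CH_p^\Delta(X,\cA)$. Here $\cK$ is compactly generated, and $\cK^\cpt$ consists of the complexes locally quasi-isomorphic to bounded complexes of finitely generated projective modules~\cite[theorem~3.14]{BDG}. So if $\cA$ has finite global dimension on affine opens, then $\cK^\cpt$ consists of all complexes with bounded coherent cohomology.

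\section{The exact sequence}\label{sec:sequence}
In this section $\cT$ and $\cK$ are arbitrary. Consider the functors
\begin{equation}
  \cK_{(p+1)}^\cpt\xrightarrow{F}(\cK_{(p+1)}/\cK_{(p-1)})^\cpt\xrightarrow{G}\cE_{p+1}.
\end{equation}
Both are quotients up to summands by theorem~\ref{thm:neeman}. For~$G$ one applies it to the full subcategory $\cK_{(p)}/\cK_{(p-1)}$ of $\cK_{(p+1)}/\cK_{(p-1)}$, which is generated by $F(\cK_{(p)}^\cpt)$. We have $\ker G=\cE_p$ and $\ker GF=\cK_{(p)}^\cpt$. Let $\iota$ and~$\pi$ be the maps induced on~$\Kzero$ by the inclusion of~$\cE_p$ and by~$G$.

\begin{proposition}\label{prop:sequence}
We have $\ker\iota=q^\natural(\ker i)$ and $\ker\pi=\im\iota$, so the sequence~\eqref{eq:sequence} is exact. The map~$\pi$ is onto if and only if $G$ is essentially surjective. This holds if $\cK_{(p+1)}^\cpt/\cK_{(p)}^\cpt$ is idempotent complete, and for $p=0$ it holds only then.
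\end{proposition}

Every assertion will be an instance of the next lemma. Recall that each element of~$\Kzero$ is the class of an object, because $-[c]=[\Sigma c]$.

\begin{lemma}\label{lem:lifting}
Let $F\colon\cC\to\cD$ be a quotient up to summands. If $\gamma\in\Kzero(\cC)$ maps to the class of an object~$d\in\cD$, then there is an object $c\in\cC$ with $[c]=\gamma$ and $Fc\cong d$.
\end{lemma}
\begin{proof}
Let $P$ be the commutative monoid of all pairs consisting of an element of $\Kzero(\cC)$ and an isomorphism class in~$\cD$. Let $N$ be the submonoid of the pairs $([c],Fc)$.

We claim that if $d_1\to d_2\to d_3\to\Sigma d_1$ is a triangle, $\gamma_2=\gamma_1+\gamma_3$, and two of the pairs $(\gamma_j,d_j)$ lie in~$N$, then so does the third. After rotating, we may assume $(\gamma_j,d_j)=([c_j],Fc_j)$ for $j=1,2$. Write the first map as $F(u)F(s)^{-1}$, with $s\colon c'\to c_1$ and $u\colon c'\to c_2$. Then $\cone(u)\oplus\Sigma\cone(s)$ has class $\gamma_2-\gamma_1$ and image~$d_3$, which proves the claim.

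For $m,m'\in P$ write $m\sim m'$ if $m+n=m'+n'$ for some $n,n'\in N$. By the claim for split triangles, $m\sim0$ implies $m\in N$. Any $e\in\cD$ is a summand of some $F(c\oplus\Sigma c)$, so there is an~$e'$ with $(0,e\oplus e')\in N$. Hence $P/{\sim}$ is a group. Given a triangle as above, add $d_1'$ to $d_1$ and~$d_2$, and add $d_3'$ to $d_2$ and~$d_3$. The claim gives $(0,d_2\oplus d_1'\oplus d_3')\in N$, that is, $(0,d_2)\sim(0,d_1)+(0,d_3)$. So the class of $(0,e)$ in $P/{\sim}$ depends only on $[e]\in\Kzero(\cD)$.

Now write $\gamma=[c_0]$. As $[d]=[Fc_0]$, we get $(\gamma,d)\sim(\gamma,Fc_0)\sim0$, so $(\gamma,d)\in N$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:sequence}]
The identities $\iota q^\natural=\Kzero(F)\,i$ and $\pi\iota=0$ give $q^\natural(\ker i)\subset\ker\iota$ and $\im\iota\subset\ker\pi$.

Suppose $\iota[d]=0$. The lemma for~$F$ gives $c\in\cK_{(p+1)}^\cpt$ with class zero and $Fc\cong d$. Since $GFc=0$, the object~$c$ lies in~$\cK_{(p)}^\cpt$. Its class there belongs to $\ker i$ and maps to~$[d]$.

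Suppose $\pi(\gamma)=0$. The lemma for~$G$ with $d=0$ represents $\gamma$ by an object of $\ker G=\cE_p$, so $\gamma\in\im\iota$.

The lemma for~$G$ also says that an object is in the essential image of~$G$ exactly when its class is in~$\im\pi$. Finally, $\cK_{(p+1)}^\cpt/\cK_{(p)}^\cpt$ is idempotent complete exactly when $GF$ is essentially surjective, and $F$ is an equivalence for $p=0$.
\end{proof}

\begin{example}\label{ex:planes}
For $p=1$, surjectivity of~$\pi$ does not imply idempotent completeness, contrary to~\cite[lemma~3.1, proposition~3.2]{BK}. Let $k$ be a field and let $R=k[x,y,z,w]/(xz,xw,yz,yw)$ be the ring of two planes meeting in a point. Let $R_1,R_2$ be the rings of the planes and $K_1,K_2$ their fraction fields. Take $\cT=\cK=\derived(R)$, so that $\cK_{(2)}=\cK$.

By lemma~\ref{lem:stalks} below, $\cK_{(1)}$ is the kernel of the localization $\derived(R)\to\derived(K_1\times K_2)$. Thus $\Kzero(\cE_2)$ has basis $[K_1],[K_2]$. The inclusion $R\to R_1\oplus R_2$ has cokernel~$k$, so it is invertible in $\cK/\cK_{(0)}$. Hence $R_1$ and~$R_2$ are compact there, and $\pi$ is onto. But $\Spec R$ is connected, so a perfect complex has the same Euler characteristic at both generic points. Therefore $K_1$ does not come from~$\cK^\cpt$, and $\cK_{(2)}^\cpt/\cK_{(1)}^\cpt$ is not idempotent complete.
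\end{example}

\section{Chow groups of a coherent \texorpdfstring{$\cO_X$}{OX}-algebra}\label{sec:algebras}
In this section $X$, $\cA$, $\cT$ and $\cK$ are as in section~\ref{subsec:setup}. We first describe the filtration of~$\cK$, then define explicit groups of cycles and divisors, and finally compare them with the tensor triangular ones.

\subsection{The filtration in terms of stalks}

\begin{lemma}\label{lem:stalks}
A complex $M\in\cK$ lies in $\cK_{(p)}$ if and only if $M_x$ is acyclic whenever $\dim x>p$.
\end{lemma}
\begin{proof}
Write $N(x)=N_x\Lotimes_{\cO_{X,x}}k(x)$ for the fibre of a complex~$N$. We first recall why $N\neq0$ implies that some fibre is nonzero. We may work on an affine open $\Spec R$. Choose an ideal~$I$ maximal subject to $N\Lotimes_R R/I\neq0$. A prime filtration of $R/I$ shows that $I$ is prime. Each $r\notin I$ acts invertibly on $N\Lotimes_R R/I$, since the cone is $N\Lotimes_R R/(I,r)=0$. So $N\Lotimes_R R/I$ is the fibre at~$I$.

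Let $V=\{x:\dim x\leq p\}$ and $N=L_V\unit\ast M$, so that $M\in\cK_{(p)}$ means $N=0$. If $x\notin V$, the stalk at~$x$ vanishes on~$\cT_V$, and~\eqref{eq:idempotents} gives $N_x\cong M_x$. This proves ``only if''. For the converse it remains to see that $N(x)=0$ for $x\in V$. Choose a perfect complex~$P$ with support~$\overline{\{x\}}$. Then $L_V\unit\otimes P=0$, while $P(x)\neq0$ by Nakayama's lemma. As $k(x)$ is a field, $(L_V\unit)(x)=0$, and hence $N(x)=0$.
\end{proof}

\subsection{Cycles and divisors}
By a \emph{simple of dimension~$p$} we mean a simple $\cA_x$-module~$S$ for a point $x$ with $\dim x=p$. We fix one in each isomorphism class, and let $\Cyc_p(\cA)$ be the free abelian group on these, with basis elements~$\langle S\rangle$. By Nakayama's lemma $S\mathfrak{m}_x=0$. The simples at~$x$ are thus those of the finite-dimensional $k(x)$-algebra $\cA_x/\mathfrak{m}_x\cA_x$, and their number~$r_x$ is finite.

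Let $M$ be a coherent $\cA$-module of dimension~$\leq p$, meaning that its support has dimension~$\leq p$. A point~$x$ of dimension~$p$ in the support is one of its finitely many generic points. So $M_x$ has finite length over~$\cO_{X,x}$, and hence over~$\cA_x$. Jordan--H\"older multiplicities define a cycle
\begin{equation}\label{eq:cycle}
  z(M)=\sum_{\dim x=p}\ \sum_S\,[M_x:S]\,\langle S\rangle\in\Cyc_p(\cA),
\end{equation}
which is additive on short exact sequences.

For a simple~$S$ at~$x$, let $\widetilde S$ be its direct image under $\Spec k(x)\to X$. This quasi-coherent $\cA$-module has sections~$S$ on the opens containing~$x$ and $0$ on the others. Taking stalks gives
\begin{equation}\label{eq:adjunction}
  \Hom_\cA(M,\widetilde S)=\Hom_{\cA_x}(M_x,S)
\end{equation}
for every $\cA$-module~$M$. In particular $\Aut(S)$ acts on~$\widetilde S$.

A \emph{lattice} in~$S$ is a nonzero coherent $\cA$-submodule $L\subset\widetilde S$. Lattices exist: take the $\cA$-span of a nonzero coherent $\cO_X$-submodule. The stalk~$L_x$ is nonzero, hence equal to~$S$. It follows that $\widetilde S/L$ is supported on $\overline{\{x\}}\setminus\{x\}$, and that the intersection of two lattices is a lattice.

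Now let $S$ have dimension $p+1$. The \emph{index} of two lattices $L,L'$ in~$S$ is
\begin{equation}
  (L:L')=z(L/N)-z(L'/N)\in\Cyc_p(\cA),
\end{equation}
where $N$ is any lattice contained in both. By additivity of~$z$ it does not depend on~$N$. It satisfies $(L:L')+(L':L'')=(L:L'')$, and $(gL:gL')=(L:L')$ for $g\in\Aut(S)$. These two rules show that
\begin{equation}
  \divisor(g)=(L:gL)
\end{equation}
does not depend on~$L$. Let $\Rat_p(\cA)\subset\Cyc_p(\cA)$ be the subgroup generated by the $\divisor(g)$, for all simples~$S$ of dimension $p+1$ and all $g\in\Aut(S)$.

\subsection{A presentation of the Chow groups}

\begin{theorem}\label{thm:presentation}
If $\cA$ has finite global dimension, then for all $p\geq0$
\begin{equation}
  \Cyc_p^\Delta(X,\cA)\cong\Cyc_p(\cA)=\bigoplus_{\dim x=p}\mathbb{Z}^{r_x},
  \qquad
  \CH_p^\Delta(X,\cA)\cong\Cyc_p(\cA)/\Rat_p(\cA).
\end{equation}
\end{theorem}

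We need one lemma for the generators and one for the relations.

\begin{lemma}\label{lem:cycles}
If $\cA$ has finite global dimension, then $z(E)=\sum_n(-1)^nz(\HH^nE)$ defines an isomorphism $z\colon\Kzero(\cE_p)\to\Cyc_p(\cA)$.
\end{lemma}
\begin{proof}
By lemma~\ref{lem:stalks}, the functors $\HH^n(-)_x$ with $\dim x=p$ descend to $\cK_{(p)}/\cK_{(p-1)}$ and jointly detect zero objects there. An object $E\in\cE_p$ is a summand of the image of an object of~$\cK_{(p)}^\cpt$. Hence
\begin{equation}
  \ell(E)=\sum_n\ \sum_{\dim x=p}\length_{\cA_x}\HH^n(E)_x
\end{equation}
is finite. So formula~\eqref{eq:cycle} applies to each~$\HH^nE$, and $z$ is a homomorphism on $\Kzero(\cE_p)$.

If $S$ is a simple of dimension~$p$, then $\widetilde S$ is isomorphic in the quotient to any of its lattices, and these are compact. Thus $\widetilde S\in\cE_p$, and $z(\widetilde S)=\langle S\rangle$. It remains to show that every~$[E]$ is an integral combination of the~$[\widetilde S]$. We use induction on~$\ell(E)$.

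If $\ell(E)=0$ then $E=0$. Otherwise let $n$ be maximal such that $\HH^n(E)_x\neq0$ for some~$x$ of dimension~$p$, and choose a simple quotient~$S$ of $\HH^n(E)_x$. Since $\tau_{>n}E\in\cK_{(p-1)}$, we obtain from~\eqref{eq:adjunction} a morphism
\begin{equation}
  E\cong\tau_{\leq n}E\to\Sigma^{-n}\HH^nE\to\Sigma^{-n}\widetilde S
\end{equation}
in~$\cE_p$. By the long exact cohomology sequence, its cone~$E'$ has $\ell(E')=\ell(E)-1$. As $[E]=(-1)^n[\widetilde S]-[E']$, we are done.
\end{proof}

\begin{lemma}\label{lem:schreier}
There is a function~$c$ from coherent $\cA$-modules of dimension $\leq p+1$ to $\Cyc_p(\cA)/\Rat_p(\cA)$ which is additive on short exact sequences and agrees with~$z$ on modules of dimension~$\leq p$.
\end{lemma}
\begin{proof}
Fix a lattice~$L_S$ in each simple~$S$ of dimension $p+1$. Call a coherent module~$M$ \emph{elementary} if it has dimension~$\leq p$, or is isomorphic to a lattice~$L$ in such an~$S$. Put $c(M)=z(M)$ in the first case and $c(M)=(L:L_S)$ in the second. This is well defined modulo $\Rat_p(\cA)$. Indeed, $S$ is the stalk of~$M$ at the generic point of its support. By~\eqref{eq:adjunction}, any other embedding of~$M$ in~$\widetilde S$ has image~$gL$ with $g\in\Aut(S)$, and $(L:L_S)-(gL:L_S)=\divisor(g)$.

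If $M$ is elementary and $M'$ is a coherent submodule, then $M'$ and $M/M'$ are elementary, and
\begin{equation}\label{eq:refine}
  c(M)=c(M')+c(M/M').
\end{equation}
In dimension~$\leq p$ this is the additivity of~$z$. If $M$ is a lattice and $M'\neq0$, then $M'$ is a lattice, $M/M'$ has dimension~$\leq p$, and the formula reads $(M:L_S)=(M':L_S)+(M:M')$.

Every coherent module~$M$ of dimension $\leq p+1$ has a finite filtration with elementary factors. To see this, suppose $M_x\neq0$ with $\dim x=p+1$, and choose a simple quotient $M_x\to S$. The image of $M\to\widetilde S$ is a lattice. The kernel has smaller total length at the points of dimension $p+1$, so induction applies.

Define $c(M)$ as the sum of~$c$ over the factors of such a filtration. By~\eqref{eq:refine}, refining the filtration keeps the factors elementary and does not change the sum. By Schreier's refinement theorem, any two finite filtrations have refinements with the same factors up to order and isomorphism. So $c(M)$ is independent of the filtration. Additivity follows by concatenating filtrations of a submodule and its quotient.
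\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:presentation}]
By lemma~\ref{lem:cycles} it suffices to show that $zq^\natural(\ker i)=\Rat_p(\cA)$.

Let $L$ be a lattice in a simple~$S$ of dimension $p+1$, let $g\in\Aut(S)$, and put $N=L\cap gL$. The class $\alpha=[L/N]-[gL/N]$ in $\Kzero(\cK_{(p)}^\cpt)$ satisfies $i(\alpha)=[L]-[gL]=0$ and $zq^\natural(\alpha)=\divisor(g)$. This gives one inclusion.

For the other, lemma~\ref{lem:schreier} shows that $[E]\mapsto\sum_n(-1)^nc(\HH^nE)$ is a homomorphism on $\Kzero(\cK_{(p+1)}^\cpt)$. Its composite with~$i$ is $zq^\natural$ modulo $\Rat_p(\cA)$. Hence $zq^\natural(\ker i)\subset\Rat_p(\cA)$.
\end{proof}

\section{The commutative case}\label{sec:commutative}
In this section we deduce the comparison theorem.

\begin{theorem}[compare {\cite[theorem~6.6]{BK}}]\label{thm:main}
Let $X$ be a noetherian separated scheme, $\cA$ a commutative coherent $\cO_X$-algebra and $Y=\relSpec\cA$. Then for all $p\geq0$
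\begin{equation}
  \Cyc_p^\Delta(X,\cA)\cong\Cyc_p^\Delta(Y,\cO_Y),
  \qquad
  \CH_p^\Delta(X,\cA)\cong\CH_p^\Delta(Y,\cO_Y).
\end{equation}
If $X$ is of finite type over a field and $Y$ is regular, these are the classical groups $\Cyc_p(Y)$ and $\CH_p(Y)$.
\end{theorem}
\begin{proof}
The structure map $\varphi\colon Y\to X$ is finite, so $Y$ is noetherian and separated, and $\dim y=\dim\varphi(y)$ for all $y\in Y$. The functor~$\varphi_*$ identifies $\derived(\Qcoh(\cO_Y))$ with $\derived(\Qcoh(\cA))$. For a complex~$M$ on~$Y$, the localizations of $(\varphi_*M)_x$ at the primes of~$\cA_x$ are the stalks~$M_y$ for which $\varphi(y)$ specializes to~$x$. Hence $\varphi_*M$ is acyclic at all points of dimension~$>p$ if and only if $M$ is. By lemma~\ref{lem:stalks}, the two actions define the same filtration. The cycle and Chow groups depend only on the filtered category, which proves the first assertion.

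Under the additional hypotheses, $Y$ is regular of finite dimension, so $\cO_Y$ has finite global dimension and theorem~\ref{thm:presentation} applies to $(Y,\cO_Y)$. The simples are the function fields $k(W)$ of the integral closed subschemes $W\subset Y$. Thus $\Cyc_p(\cO_Y)=\Cyc_p(Y)$.

Let $\dim W=p+1$ and $g\in\Aut(k(W))=k(W)^\times$. We compute $\divisor(g)$ using the lattice~$\cO_W$. For $x\in W$ of dimension~$p$, put $B=\cO_{W,x}$ and write $g=a/b$ with $a,b\in B$. The stalks $B$ and~$gB$ both contain $aB=gbB$, so the coefficient of $\divisor(g)$ at~$x$ is
\begin{equation}
  \length(B/aB)-\length(gB/gbB)=\length(B/aB)-\length(B/bB).
\end{equation}
This is the definition of the order of vanishing of~$g$ at~$x$~\cite[\S\S1.2--1.3]{Fulton}. So $\Rat_p(\cO_Y)$ is the group of cycles rationally equivalent to zero.
\end{proof}

\section{An application to hereditary orders}\label{sec:orders}
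In this section $C$ is an integral regular quasiprojective curve over a field~$k$. Let $\cA$ be a hereditary $\cO_C$-order in a central simple $k(C)$-algebra~$A$, and let $\overline\cA\supset\cA$ be a maximal order. We write $\Cl(\overline\cA)$ for the kernel of $\Kzero(\overline\cA)\to\Kzero(A)$, which is how this notation is used in~\cite[theorem~7.18]{BK}. For affine~$C$ it is the stable class group~\cite[theorem~36.3]{Reiner}.

We quote two facts from~\cite[\S21 and \S39]{Reiner}. First, maximal orders over Dedekind domains are hereditary. Second, let $\Lambda$ be a hereditary order of type~$r$ in a central simple algebra over a complete discretely valued field. Then $\Lambda$ has $r$ simple modules, a maximal order containing~$\Lambda$ has one, and each of the former occurs exactly once as a $\Lambda$-composition factor of the latter. Completion does not affect modules of finite length, so this applies at every closed point $x\in C$. In particular $r_x$ is the type of~$\cA_x$.

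\begin{corollary}[compare {\cite[theorem~7.18]{BK}}]
Put $\rho=\sum_x(r_x-1)$, summed over the closed points of~$C$. Then
\begin{equation}
  \CH_0^\Delta(C,\cA)\cong\Cl(\overline\cA)\oplus\mathbb{Z}^\rho,
  \qquad
  \CH_1^\Delta(C,\cA)\cong\mathbb{Z}.
\end{equation}
\end{corollary}
\begin{proof}
There is one simple~$S$ of dimension~$1$ and none of dimension~$2$, so theorem~\ref{thm:presentation} gives the second formula.

Restriction of scalars $\Cyc_0(\overline\cA)\to\Cyc_0(\cA)$ is the direct sum of the diagonal maps $\mathbb{Z}\to\mathbb{Z}^{r_x}$. It is therefore split injective with cokernel~$\mathbb{Z}^\rho$, where $\rho$ is finite because $\cA=\overline\cA$ on a dense open set. It carries $\Rat_0(\overline\cA)$ onto $\Rat_0(\cA)$, since both can be computed with one $\overline\cA$-lattice in~$S$. Hence $\CH_0^\Delta(C,\cA)\cong\CH_0^\Delta(C,\overline\cA)\oplus\mathbb{Z}^\rho$.

For $\overline\cA$ and $p=0$, lemma~\ref{lem:cycles} identifies~$\pi$ with $\Kzero(\overline\cA)\to\Kzero(A)$. So $\CH_0^\Delta(C,\overline\cA)\cong\Cl(\overline\cA)$ by proposition~\ref{prop:sequence}.
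\end{proof}

\end{document}
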